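# Damage Spreading in the Ising Corner Geometry: exact coincidence with the filling transition at low temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

Two copies of a magnet updated with the same random numbers may forget or amplify a small initial difference. For the square Ising magnet with competing wall fields and Glauber dynamics, simulations placed the transition between these behaviors on the corner-filling line, within error bars. We prove that the two lines coincide exactly at every sufficiently low positive temperature. Below the filling field, the damage caused by one flipped spin heals in a time that does not grow with the sample. Above it, the damage grows at least linearly along the interface, with probability close to one. The growth rate and the survival probability are bounded below uniformly in the field. The transition is therefore discontinuous and does not belong to the Directed Percolation class.

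## 1. Introduction.

The Damage Spreading (DS) method tests the sensitivity of a stochastic system to its initial state. An equilibrium sample $\sigma$ and a slightly perturbed copy $\sigma'$ evolve under the same noise. On an $L\times L$ lattice one records

$$D(t)=N(t)/L^2,\qquad N(t)=\#\{z:\sigma_t(z)\ne\sigma'_t(z)\}.\tag{1}$$

The method goes back to Kauffman [3] and was applied to Ising magnets in [4,5]. Grassberger [6] conjectured that DS transitions generically belong to the Directed Percolation (DP) class, and Nahum and Roy [7] have recently refined this picture. Rubio Puzzo and Albano [1,2] found numerically that interfaces enhance the spreading. In the corner geometry their critical fields agreed within error bars with the filling line of [8,9], and their growth exponents differed from those of DP.

To our knowledge these observations have not been proved at any positive temperature. The closest rigorous results concern mixing times [10,11]. In particular, Ganguly and Gheissari [12] proved polynomial mixing in the present geometry when the wall field equals the coupling. Such results do not decide whether damage spreads, because the spin-flip rule of [1,2] does not preserve the order between the copies.

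We show that at low temperature the two transitions coincide exactly. The mechanism is that the edge of a damaged stretch of a regular staircase interface drifts outward. The main difficulty is that defects of every size occur at fixed temperature, and the damage is correlated with them. We therefore show that defects are rare along *every* space-time path.

We use the contour inequalities of Pfister and Velenik [13], the block argument of Martinelli [10], and the contour method of oriented percolation [16]. Bounds uniform over paths were developed for particle systems by Kesten and Sidoravicius [14] and dos Santos [15].

Section 2 states the result. Section 3 treats equilibrium configurations, and Section 4 the relaxation of their defects. Section 5 proves the theorem, and Section 6 gives the conclusions.

## 2. Definition of the model and main result.

Spins occupy the unit cells of $[0,L]^2$. The Gibbs measure $\mu$ at inverse temperature $\beta$ has Hamiltonian

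$$\mathcal H=-\sum_{\langle z,z'\rangle}\sigma(z)\sigma(z')-h\sum_{\rm bottom,\ right}\sigma(z)+h\sum_{\rm top,\ left}\sigma(z),\qquad h>0.\tag{2}$$

The filling field $h_F$ is given by [8,9]

$$\cosh 2\beta h_F=\cosh2\beta-e^{-2\beta}\sinh^2 2\beta.\tag{3}$$

Each cell has a rate-one Poisson clock, and each ring carries a uniform number $\xi\in[0,1]$. In each copy the spin flips if $\xi<c(z,\sigma)=\mu(\sigma^z)/(\mu(\sigma)+\mu(\sigma^z))$, where $\sigma^z$ is $\sigma$ flipped at $z$. This is the rule of [2] in continuous time. We take $\sigma_0\sim\mu$.

Let $E$ be the set of cell edges that separate opposite spins, or a spin from a wall field of opposite sign. Its vertices of odd degree are $o=(0,0)$ and $o'=(L,L)$. Give weight $x=e^{-2\beta}$ to interior edges and $x_h=e^{-2\beta h}$ to wall edges. Then $\mu$ is proportional to the product $x(E)$ of the weights.

At vertices of degree four, pair north with east and south with west. This splits $E$ into closed contours and the *interface* $\Gamma$, which runs from $o$ to $o'$.

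For $d=(d_1,d_2)$ put $|d|=|d_1|+|d_2|$, $u(d)=d_1+d_2$ and $v(d)=d_2-d_1$. We call $u$ the *abscissa* and $v/u$ the *slope*. A cell has the abscissa of its center.

The *standard perturbation* takes the first vertex with $u\ge L$ at which $\Gamma$ turns, and flips the cell inside the turn.

**Theorem.** *There are $\beta_0,c,C>0$ such that the following holds for every $\beta\ge\beta_0$, with the standard perturbation.*

*(a) If $0<h<h_F$, then*
$$\lim_{t\to\infty}\ \limsup_{L\to\infty}\ \mathbb P(N(t)>0)=0 .$$
*The same holds if a prescribed cell is flipped instead, uniformly in that cell.*

*(b) If $h>h_F$, then*
$$\liminf_{L\to\infty}\ \mathbb P\big(N(t)\ge\beta^{-C}(1+t)\ \text{ for all }0\le t\le L\big)\ge1-e^{-c\beta}.$$

From now on $\beta$ is large, and $L$ is large in terms of $\beta$ and $h$. Constants $c,C$ are absolute, while $c_h,C_h$ may depend on $\beta$ and $h$. We omit integer parts. By (3), $x_h\ge3x/2$ when $h<h_F$, and $x_h\le3x$ when $h>h_F$.

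## 3. Equilibrium Configurations in the Corner Geometry.

### 3.1. Contours and surface free energies.

A *trail* is a walk that repeats no edge. For a weighted graph $D$, let $Z_D(X)$ be the total weight of the edge sets whose odd vertices form $X$, and put $Z_D=Z_D(\emptyset)$. The ratio $G_D(a,b)=Z_D(\{a,b\})/Z_D$ is the two-point function $\langle\phi_a\phi_b\rangle$ of the dual ferromagnet. By Griffiths' inequalities it increases with $D$, and $G_D(a,b)\ge G_D(a,a')G_D(a',b)$. We write $G$ for the whole square, and $G_\infty$ for $\mathbb Z^2$ with weights $x$.

To follow a contour, inspect the partner of the incoming edge and, if it is absent, the other two edges. Let $\bar\gamma$ be the set inspected along a trail $\gamma$, and put $\rho_D(\gamma)=x(\gamma)Z_{D\setminus\bar\gamma}/Z_D$. This weight decreases as $D$ grows. Its sum over the trails from $a$ stopped at their first visit to $a'$ is $G_D(a,a')$.

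Iterating these facts gives the following bound [13]. Consider the edge sets whose open contour visits $a_0,\dots,a_m$ in order, the $i$-th piece lying in $D_i\subset D$ and ending at its first visit to $a_i$. Their total weight is at most

$$Z_D\prod_{i=1}^m G_{D_i}(a_{i-1},a_i).\tag{4}$$

Put $S=\sinh2\beta$. The exact solution [13,17] gives $G_\infty(0,d)\le e^{-\tau(d)}$, where

$$\tau(d)=-\lim_j j^{-1}\log G_\infty(0,jd)=\max\{Au(d)+Bv(d):2\cosh A\cosh B\le S+S^{-1}\}.\tag{5}$$

In particular $|d|\ln S\le\tau(d)\le2\beta|d|$.

For $|s|\le1$, let $(A_s,B_s)$ be the maximizer for slope $s$, and put $\mathcal L_s=A_su+B_sv$. Then $\mathcal L_s\le\tau$, with equality along slope $s$, and $\mathcal L_0=u\ln S$. The boundary $A(B)$ of the region in (5) satisfies $A'(B_s)=-s$. Near $B_s$, where $A$ is large,
$$A''=-\coth A\,(\operatorname{sech}^2B+\tanh^2B/\sinh^2A)\ge-2 .$$
Let $0\le\kappa\le1/10$ and $|s|+\kappa\le\theta\le1$. Inserting $(A_s\mp s\kappa-\kappa^2,B_s\pm\kappa)$ and $(A_s-\theta\kappa,B_s\pm\kappa)$ in (5) gives

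$$\tau-\mathcal L_s\ge\kappa|v-su|-\kappa^2u,\tag{6a}$$
$$\tau-\mathcal L_s\ge\kappa(|v|-\theta u).\tag{6b}$$

Inequality (6a) needs only $|s|\le1$ and $0\le\kappa\le1/10$.

In a half-plane with boundary weight $x_h$, the two-point function along the wall decays at rate $\tau_h\le\tau(1,0)$, and is at most $e^{-\tau_h|a-b|}$. This rate is the wall free energy, which is known exactly [13,17,18]. Put $\omega=e^{2\beta}(\cosh2\beta-\cosh2\beta h)/S$. Then

$$\cosh\tau_h=S+S^{-1}-\tfrac12(\omega+\omega^{-1})\quad\text{if }\omega>1,\tag{7}$$

and $\tau_h=\tau(1,0)$ otherwise. Equation (3) says that $\omega=S$. Hence **$\tau_h-\ln S$ has the sign of $h-h_F$.**

**Lemma 1.** *Let $n\ge\beta^{200}$, and let $[q,q']$ be a segment of length at most $10n$. Suppose that $D$ contains, with weights $x$, all edges within $20\sqrt n$ of the segment, and paths of length at most $C\sqrt n$ from $p$ to $q$ and from $q'$ to $p'$. Then $G_D(p,p')\ge\exp(-\tau(p'-p)-n^{0.8})$.*

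*Proof.* We first use Hammersley's submultiplicativity argument to show that
$$G_\infty(0,d)\ge\exp(-\tau(d)-C\beta\sqrt m\log m),\qquad m=|d|\ge2.$$
By symmetry, assume that $u(d)=m$ and that $d$ has slope $s\in[-1,1]$. Bounded $m$ is covered by $G_\infty(0,d)\ge x^m$.

By (4), the sums $g_m=\sum_{u(y)=m}G_\infty(0,y)e^{\mathcal L_s(y)}$ are submultiplicative. By (5), $g_{jm}\ge e^{-o(j)}$, so $g_m\ge1$. By (6a) with $\kappa=m^{-1/2}$, the terms with $|y-d|>2\sqrt m\log m$ contribute less than $1/2$. Some other term is therefore at least $c/m$. Joining its endpoint $y$ to $d$ costs at most a factor $x^{|y-d|}$, which proves the claim.

If $|d|\le2\sqrt n$, the trails leaving the ball of radius $10\sqrt n$ have total weight at most $C(3x)^{10\sqrt n}\le x^{|d|}/2$. So the two-point function of that ball is at least $G_\infty(0,d)/2$. Multiply these bounds along the segment, and add the two connecting paths. The total error in the exponent is at most $C\beta n^{3/4}\log n\le n^{0.8}$. ∎

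### 3.2. The non-filled phase.

An *excursion* is a piece of a contour that consists of interior edges and has both ends on the walls.

**Lemma 2.** *If $h<h_F$, an excursion from $a$ to $b$ is present with probability at most $C_he^{-c_h|a-b|}$.*

*Proof.* The weights $\rho$ of such excursions sum to at most $e^{-\tau(b-a)}\le S^{-|a-b|}$. The remaining edges have odd vertices $o,o',a,b$. So the probability is at most
$$S^{-|a-b|}\langle\phi_o\phi_{o'}\phi_a\phi_b\rangle/G(o,o').$$
Lebowitz' inequality [19] bounds the four-point function by
$$G(o,o')G(a,b)+G(o,a)G(b,o')+G(o,b)G(a,o').$$

Let $\tilde a,\tilde b$ be the points of the bottom and right walls with the same abscissas as $a,b$. Reflection in the diagonal preserves $G$ and fixes $o,o'$. By Griffiths' inequality, each of the three terms is thus at most $G(o,o')/G(\tilde a,\tilde b)$.

Choose $\tau_h<\tau'<\ln S$. Multiplying the two-point functions of large fixed boxes along the walls gives $G(\tilde a,\tilde b)\ge c_he^{-\tau'|u(b-a)|}$. Since $|u(b-a)|\le|a-b|$, the lemma follows. ∎

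### 3.3. The filled phase.

A *stack of size $m$* is a nonempty family of edge-disjoint closed trails, of total length $m$, all meeting one segment of constant abscissa with at most $m$ vertices. At most $C^m$ stacks belong to a given segment. A single closed contour is a stack.

**Lemma 3.** *Let $h>h_F$. The event $\mathcal G$ on which the following all hold has probability at least $1-\exp(-L^{0.8})$.*

- *$E$ contains no stack of size at least $L^{0.9}$.*
- *The points of $\Gamma$ with $|u-L|\le L/10$ are at distance at least $L/4$ from the walls.*
- *Any two of these points, $a$ before $b$, satisfy $|v(b-a)|\le u(b-a)/10+L^{0.9}$.*

*Proof.* A given stack is present with probability at most $(3x)^m$, which settles the first item.

We next show that, with $m=\max(y_1,y_2)$,

$$G(o,y)\le L^Ce^{-\tau_hm}.\tag{8}$$

Stop the contour when one coordinate, say the first, reaches $m$. Keep the part after its last visit to the left wall. Cut this part at its first and last visits to the bottom wall, if there are any. The resulting pieces lie in the bulk or in a half-plane. Each costs at least $\tau_h$ per unit of horizontal displacement, so (4) gives (8). Lemma 1 gives $G(o,o')\ge\exp(-2L\ln S-2L^{0.8})$.

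Let $p'$ be the first point of $\Gamma$ on the top or right wall. Let $p$ be the last point up to $p'$ on the bottom or left wall. Between them $\Gamma$ uses interior edges only. By (4) and (8), a given pair $(p,p')$ has probability at most
$$\exp\big[-(\tau_h-\ln S)\big(u(p)+2L-u(p')\big)+3L^{0.8}\big].$$
So we may assume that $p$ and $p'$ lie within $L^{0.85}$ of $o$ and $o'$.

If $\Gamma$ reaches $u=L/2$ before $p$, apply (8) to that visit. The probability is then at most $e^{-c_hL}$. The same holds for a visit to $u=3L/2$ after $p'$.

Finally, insert two points $a,b$ between $p$ and $p'$, and use (6b) with $s=0$ and $\kappa=\theta=1/10$. A pair violating the stated inequality has probability at most $\exp(-L^{0.9}/10+4L^{0.8})$. Taking $a=p$ also gives $|v|\le0.12L$ in the central slab, which keeps $\Gamma$ away from the walls. ∎

## 4. Relaxation of Defects.

Let $\mathcal E_z(f)=\frac12\mu\big(c(z,\sigma)(f(\sigma^z)-f(\sigma))^2\big)$, so that $\sum_z\mathcal E_z$ is the Dirichlet form of one copy.

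### 4.1. Thermal defects.

The *excess* $e$ of a trail with $m$ edges is $m$ minus the distance between its ends. Call the trail *wasteful* if $e\ge\epsilon m$. Here $\epsilon\le1/10$ is an absolute constant. We take it so small that at most $C(3/2)^{m/800}$ step sequences of length $m$ differ from a constant sequence in at most $\epsilon m$ places.

A *bump* is a step $X$, followed by a straight run perpendicular to $X$, followed by the step $-X$. Every walk containing two opposite steps contains a bump, possibly with an empty run.

**Lemma 4.** *Let $F$ be a trail or stack of $m$ interior edges, with excess $e$ (for a stack, $e=m$). Suppose that all edges in its bounding box have weight at least $x$. Then*
$$\mu(f^21_{F\subset E})\le8m^4\sum_{z\in\rm box}\mathcal E_z(f)+2x^e\mu(f^2).$$
*If $F$ is a trail joining two vertices of one wall, $x^e$ can be replaced by $x^e(x/x_h)^{m-e}$.*

*Proof.* Flatten a bump by moving the step $X$ along the run, flipping one cell at a time, and then cancelling it against $-X$. Repeat until a monotone path $F^*$ remains. For a stack, treat the trails in turn, so that $F^*$ is empty. This takes $r\le m^2$ flips, all in the box and all determined by $F$.

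Each intermediate edge set is the sum modulo two of $E\setminus F$ and walks of total length at most $m$. Its weight is therefore at least $x(E)$. The final weight is at least $x(E)x(F^*)/x(F)$. In the case of a wall, $F^*$ runs along that wall.

Writing $\sigma_i$ for the intermediate states, we have
$$f(\sigma)^2\le2f(\sigma_r)^2+2r\sum_i(f(\sigma_i)-f(\sigma_{i-1}))^2 .$$
Each map $\sigma\mapsto\sigma_i$ is injective. Also $\mu(\sigma)\le2\mu(\sigma_{i-1})c(z_i,\sigma_{i-1})$, where $z_i$ is the $i$-th flipped cell. Summing over $\sigma$ proves the lemma. ∎

### 4.2. Bent interfaces.

Let $w\ge\beta^{200}$, $n=w^{1.01}$, $\kappa=w/n$ and $\theta\le1/5$. Fix abscissas with $n\le u_2-u_1\le6n$. Let $\mathcal A$ be the event on which the following hold.

1. $\Gamma$ visits each of $u=u_1$ and $u=u_2$ exactly once, at $p$ and $p'$. The chord $[p,p']$ has slope $|s|\le\theta-\kappa$.
2. The piece $\gamma$ from $p$ to $p'$ has $|{\rm height}|\le3n$, where *height* is the signed $v$-distance from the line of the chord.
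3. The ball of radius $20n$ about $p$ misses the walls. Closed contours meeting it have length at most $r=n^{0.1}$.
4. Some points $a$ before $b$ on $\gamma$ satisfy $|v(b-a)|>\theta u(b-a)+w$.

**Lemma 5.**
$$\mu(f^21_{\mathcal A})\le e^{w^{0.97}}\sum_{u_1-n\le u(z)\le u_2+n}\mathcal E_z(f)+e^{-w^{0.99}/2}\mu(f^2).$$

*Proof.* **Conditioning.** Follow $\Gamma$ from $o$ until it reaches $u_1$, and from $o'$ until it reaches $u_2$. This determines $p$ and $p'$. Let $\Pi$ be the union of the parallelogram $\{u_1\le u\le u_2,\ |{\rm height}|\le10n\}$ and the balls of radius $10r$ about $p$ and $p'$.

Reveal all edges not contained in $\Pi$, and follow every new contour through such an edge. On $\mathcal A$ these contours are closed, and they penetrate at most $r$ into $\Pi$. Condition on any outcome compatible with $\mathcal A$.

The uninspected edges form a graph $D$. The rest of $E$ is a subset of $D$ with odd vertices $p,p'$, drawn proportionally to its weight. Each inspected edge is linked to the exterior of $\Pi$ by a chain of inspected edges, consecutive ones bordering a common cell. Hence no cycle of $D$ surrounds an inspected edge. The conditional law is thus the Ising measure $\mu_V$ on the set $V$ of cells with four uninspected edges.

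The graph $D$ contains a path along the chord. Consider the configuration in which this path completes $E$. It shows that the boundary spins of $V$ are $-$ at heights above $20r$ and $+$ at heights below $-20r$. The only exceptions are components of diameter at most $r$ enclosed by revealed contours. These are independent of the rest and are covered by the cut-width bound below, so we omit them.

**Probability of $\mathcal A$.** Lemma 1 applies to $D$. By (4) and (6b),
$$\mu_V(\mathcal A)\le Cn^4\exp(-\kappa w+n^{0.8})\le\tfrac12e^{-w^{0.99}/2}.$$

**Spectral gap.** We adapt the argument of [10]. Put $\ell=n^{0.95}$, $V_j=\{z\in V:|{\rm height}|\ge j\ell\}$ and $U_j=V_j\setminus V_{j+2}$.

Consider the Gibbs measure on $V_{j+1}$. We claim that changing the spins of $V\setminus V_{j+1}$ changes its marginal on $V_{j+2}$ by at most $\delta=\exp(-n^{0.85})$ in total variation.

It suffices to treat the upper half, with $\delta/4$ in place of $\delta$. By the monotone coupling, the influence is bounded by the probability, under plus conditions at the bottom, that the plus cluster of the bottom comes next to $V_{j+2}$. This probability increases if we enlarge the region to a full parallelogram of height $20n$, with $+$ below and $-$ on the other three sides.

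In that parallelogram the event forces the open contour to rise $\ell-C$ above the bottom. Apply (4), Lemma 1 and (6a) with $\ell/(12n)$ in place of $\kappa$. The probability is at most $Cn^2\exp(-cn^{0.9}+2n^{0.8})$, which proves the claim.

Resampling $V_{j+1}$ and then $U_j$ therefore contracts total variation by $\delta$. The product of the two conditional expectations then has norm at most $\sqrt\delta$ on functions of mean zero. This gives
$$\operatorname{Var}_{V_j}f\le(1-\sqrt\delta)^{-1}\mu_{V_j}\big(\operatorname{Var}_{V_{j+1}}f+\operatorname{Var}_{U_j}f\big).$$
Iteration yields $\operatorname{Var}_Vf\le2\sum_j\mu_V(\operatorname{Var}_{U_j}f)$.

A set of $m$ spins with cut-width $\ell'$ has relaxation time at most $m^2e^{C\beta(\ell'+1)}$, for any boundary condition [20]. Ordering by abscissa shows that $U_j$ has cut-width at most $C\ell$. So the relaxation time of $V$ is at most $e^{C\beta\ell}\le\frac12e^{w^{0.97}}$.

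Finally, $\mu_V(f^21_{\mathcal A})\le2\operatorname{Var}_Vf+2\mu_V(\mathcal A)\mu_V(f^2)$. Average over the revealed outcomes. ∎

### 4.3. Defects along space-time paths.

For an event $\mathcal B$ that depends on $m$ spins, stationarity gives

$$\mathbb P(\sigma_s\in\mathcal B\text{ for some }s\le t)\le(1+mt)\mu(\mathcal B).\tag{9}$$

We also need a bound that is uniform over paths. Let $\pi$ map the cells to $\mathbb Z^d$, where $d\in\{1,2\}$. Let $\mathcal G$ and $\mathcal B_y$, $y\in\mathbb Z^d$, be events. Suppose that each $\mathcal B_y\cap\mathcal G$ is partitioned into classes $\mathcal B_{k,y}$, and that there are numbers $Q_k$ with the following properties.

**(H1)** For all $f$,
$$\mu(f^21_{\mathcal B_{k,y}})\le Q_k\sum_{|\pi(z)-y|\le Q_k}\mathcal E_z(f)+Q_k^{-100}\mu(f^2).$$

**(H2)** From any state in $\mathcal B_{k,y}$, at most $Q_k$ flips lead out of $\mathcal B_y$, and all of them satisfy $|\pi(z)-y|\le Q_k$.

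Put $\zeta=\sum_kQ_k^{-1}$. Call $(y,t)\in\mathbb Z^d\times\mathbb N$ *marked* if the trajectory stays in $\mathcal G$ up to time $t+2$ and visits $\mathcal B_y$ during $[t,t+1]$.

**Lemma 6.** *Suppose that $\zeta$ is below an absolute constant. Fix a point of $\mathbb Z^d\times\mathbb N$ and $n\ge1$. For the stationary dynamics, with probability at least $1-C\zeta n^{-5}$, every connected set of at most $n$ points containing that point has at most $\zeta n$ marked points.*

*Proof.* Let $Z_k(y,t)$ be the time spent in $\mathcal B_{k,y}$ during $[t,t+2]$, plus the number of exits from $\mathcal B_y$ made from $\mathcal B_{k,y}$ during that interval. A visit to $\mathcal B_y$ either lasts a unit time or ends in an exit. Hence a marked point has $\sum_kZ_k\ge1$.

Fix $k$ and write $Q=Q_k$. It suffices to show that, except with probability $CQ^{-1}n^{-5}$, the sum of $Z_k$ over each of the connected sets is at most $n/Q$.

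Suppose first that $Q\ge n^{1/10}$. Taking $f=1$ in (H1) and using (H2), the expected sum over the whole cube of radius $n$ is at most $Cn^3Q^{-99}$. Markov's inequality gives the required bound.

Now suppose that $Q<n^{1/10}$. Cover the connected set and its next time layer by cubes from a fixed grid of side $Q^9$. There are at most $\exp(CnQ^{-9})$ possible covers $\mathcal U$, each of volume at most $CnQ^{18}$. Fix one. Let $I$ and $J$ be the occupation time and the number of exits, summed over $\mathcal U$.

For a time-dependent potential $\Phi_s$, the Feynman–Kac bound [21] reads
$$\log\mathbb E\,e^{\int\Phi_s(\sigma_s)ds}\le\int\sup_{\mu(f^2)=1}\Big\{\mu(\Phi_sf^2)-\sum_z\mathcal E_z(f)\Big\}ds .$$
Each $\mathcal E_z$ appears in (H1) for at most $9Q^2$ values of $y$. Hence $\mathbb Ee^{I/(9Q^3)}\le\exp(Q^{-100}|\mathcal U|)$.

By (H2), $J$ has jumps of size at most $9Q^2$ and compensator at most $QI$. With $\lambda=Q^{-4}/100$, the exponential martingale of $J$ gives $\mathbb Ee^{2\lambda J-4\lambda QI}\le1$. The Cauchy–Schwarz inequality then yields $\mathbb Ee^{\lambda(I+J)}\le\exp(Q^{-100}|\mathcal U|)$.

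The sum of $Z_k$ is at most $2(I+J)$. It therefore exceeds $n/Q$ for some cover with probability at most
$$\exp(-cnQ^{-5}+CnQ^{-82}+CnQ^{-9})\le e^{-c\sqrt n}\le CQ^{-1}n^{-5}.\qquad∎$$

## 5. Damage Spreading.

### 5.1. Healing in the non-filled phase.

Let $h<h_F$, and first flip a prescribed cell $z_0$. The law of $\sigma'_0$ is at most $e^{C\beta}\mu$. Bounds for the stationary trajectory therefore apply to both copies, up to this factor.

Let $\mathcal B_z$ be the event that, for some $m$, the cell $z$ is within distance $3m$ of a trail of $m$ interior edges of $E$ that is wasteful or joins two vertices of one wall. Classify the states by $m$ and by whether the trail is wasteful. There are at most $Cm^24^m$ wasteful trails near $z$, and at most $Cm^2(3/2)^{m/800}$ others. Lemma 4 gives (H1) with, respectively,

$$Q=x^{-\max(2,\epsilon m)/200}\qquad\text{and}\qquad Q=x^{-1/200}(3/2)^{m/400}.\tag{10}$$

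Only a flip along the trail can end the event, so (H2) holds. Lemma 6 applies with $\pi(z)=z$, with $\mathcal G$ the whole state space, and with $\zeta\le Cx^{1/200}$.

The interior edges of $E$ split into excursions and closed contours, which we call *pieces*. By Lemmas 2 and 4 and by (9), no piece longer than $L/100$ appears within a fixed time, with probability tending to one as $L\to\infty$. We work on this event.

Each piece encloses a small region, and all unenclosed cells carry the same spin. A flip changes only the pieces that touch the flipped cell. So this common spin is constant in time and equal in the two copies. Every damaged cell is therefore enclosed in one of the copies.

The only pieces not accounted for by the events $\mathcal B_z$ are non-wasteful excursions between adjacent walls. If such an excursion has ends $a,b$, it encloses only cells within $3|a-b|$ of a corner. Let $R_t$ be the largest such radius during $[t,t+1]$, in either copy. Lemma 2 and (9) give $\mathbb P(R_t\ge r)\le C_he^{-c_hr}$.

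A cell can become damaged only if a neighbor is damaged. So a cell damaged at an integer time $n$ is joined to $(z_0,0)$ by a self-avoiding lattice path going backward in time. Each point $(z,t)$ of this path is either marked for one of the copies or within $R_t$ of a corner.

Suppose that the cell is farther than $4r$ from the corners. There are two cases.

- The path never comes within $R_t$ of a corner. It then has at least $n$ marked points, which has probability at most $C_hn^{-5}$ by Lemma 6.
- It first does so at time $n-j$. Then either $R_{n-j}>r+j$, or a string of at least $(r+j)/2$ marked points ends next to one of $C(r+j)^2$ possible points.

Lemma 6 and a sum over $j$ give

$$\mathbb P(\text{damage at time }n\text{ farther than }4r\text{ from the corners})\le C_h(n^{-5}+r^{-2})+o(1).\tag{11}$$

Damage confined within $4r$ of the corners heals in one time unit with probability at least $p=p(r,\beta,h)>0$. To see this, take a damaged cell with an undamaged neighbor. Its two flip probabilities differ unless the wall field and its undamaged neighbors sum to zero. In that case, first flip the undamaged neighbor in both copies. A ring with $\xi$ between the two probabilities now heals the cell. Repeat, and forbid all other rings nearby.

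By (11) and Markov's inequality, the damage is confined at half or more of the integer times in $[t/2,t)$, except with probability $C_h(t^{-5}+r^{-2})+o(1)$. Thus
$$\limsup_{L\to\infty}\ \max_{z_0}\mathbb P(N(t)>0)\le C_h(t^{-5}+r^{-2})+(1-p)^{t/5}.$$
Let $t\to\infty$ and then $r\to\infty$.

It remains to treat the standard perturbation. The first visit of $\Gamma$ to $u=L$ is a corner of the square or lies on an excursion, say of length $m$. In the latter case the flipped cell is within $2m+1$ of a corner. By Lemmas 2 and 4, its distance to the corners is tight as $L\to\infty$. A union bound over boundedly many cells completes the proof of (a).

### 5.2. Regularity of the interface in the filled phase.

Let $h>h_F$ and $w_0=\beta^{200}$. For $|y-L|\le L/20$, the *core* is the part of $\Gamma$ between its first and last visits to the slab $|u-y|\le10w_0$. Call a state *regular at $y$* if the following hold.

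**(R1)** The core is an up-right staircase with no straight run longer than $2w_0$, and all its vertices have degree two in $E$.

**(R2)** For every $j\ge1$, and on each side of $\Gamma$, fewer than half of the $j$ nearest cells of abscissa $y$ are enclosed by closed contours.

Let $\mathcal B_y$ be the complementary event.

**Lemma 7.** *The events $\mathcal B_y$ satisfy (H1) and (H2), with $\pi=u$, with $\mathcal G$ from Lemma 3, and with $\zeta\le e^{-c\beta}$.*

*Proof.* **Scales.** Use the scales $w=2^jw_0$, and let $w_*$ be the first that is at least $L^{0.9}$. Put
$$n_w=w^{1.01},\qquad\theta_w=\tfrac1{10}+3\sum_{j\ge0}(2^jw)^{-0.01}\le\tfrac15 .$$
Let $p_w$ be the first point of $\Gamma$ with abscissa $y-100n_w$. Let $\Lambda_w$ be the box $|u-y|\le90n_w$, $|v-v(p_w)|\le1000n_w$. Define two properties.

- $P(w)$: all points $a$ before $b$ on $\Gamma$ with $|u-y|\le100n_w$ satisfy $|v(b-a)|\le\theta_wu(b-a)+w$.
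- $T(w)$: the box $\Lambda_w$ contains no wasteful trail or stack of $E$ with size $m\ge w^{0.1}$. For $w=w_0$ we exclude all sizes, and also bumps whose run has length at most $2w_0$.

On $\mathcal G$, the properties $P(w_*)$ and $P(2w_*)$ hold, and the boxes miss the walls. Under $P(w)$, the interface backtracks by at most $10w$ in its slab, and stays within $41n_w$ of $v(p_w)$.

We use the following observation. Suppose that $P$ and $T$ hold at all scales from $w$ to $w_*$. Consider a stack of size $m$ within distance $m+20n_w$ of a point of $\Gamma$ with $|u-y|\le60n_w$. It lies in $\Lambda_{w'}$, where $w'\ge w$ is the least scale with $m\le n_{w'}$. It therefore contradicts $T(w')$, unless $w'=w>w_0$ and $m<w^{0.1}$.

**Classes.** Suppose that all the properties hold. Then $P(w_0)$ bounds the straight runs. The core has no bump, so it is monotone, and it is up-right by $P(w_0)$. By the observation, no closed contour touches it. A failure of (R2) would produce a stack of size at least $2j$ within that distance of $\Gamma$, since a contour enclosing $i$ cells of one abscissa has length at least $4i$. So the state is regular.

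For a state in $\mathcal B_y\cap\mathcal G$, let $w\le w_*$ be the largest scale at which a property fails. We classify by $w$, by the property, and by the type and size of a witness if $T(w)$ fails.

**(H1) when $T(w)$ fails.** Flips in $\Lambda_w$ do not affect the exploration of $\Gamma$ up to $p_w$. Apply Lemma 4 to $f$ times the indicator of each outcome of this exploration. Sum over the outcomes and over the at most $Cn_w^2C^m$ witnesses. This gives (H1) with the first value in (10). Powers of $n_w$ are absorbed because either $w=w_0$ or $m\ge w^{0.1}$. For bumps take $Q=x^{-1/100}$.

**(H1) when only $P(w)$ fails.** Now $w<w_*$. Write $n=n_w$ and $\kappa=w/n$, so that $\theta_w-\theta_{2w}=3\kappa$. By $P(2w)$, a violating pair satisfies $-20w\le u(b-a)\le n/3$.

Consider $\Gamma$ from its first visit to $u(a)-3n$ until its last visit to $u(a)-2n$. It lies in $\Lambda_{2w}$, so it is not wasteful. Its ends are at distance $n$, so it has at most $\epsilon n$ steps that decrease $u$. An abscissa visited twice is an endpoint of such a step. Hence some $u_1$ in this interval is visited exactly once. Choose $u_2\in[u(a)+2n,u(a)+3n]$ in the same way.

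By $P(2w)$, the chord has slope at most $\theta_{2w}+2\kappa=\theta_w-\kappa$ in absolute value, and the heights are at most $3n$. The observation bounds nearby closed contours by $(2w)^{0.1}\le n^{0.1}$. So the event of Lemma 5 holds with $\theta=\theta_w$. Summing over $u_1,u_2$ gives (H1) with $Q=\exp(w^{0.98})$.

**(H2).** A cell cannot touch both the part of $\Gamma$ before the core and the part after it. If a flipped cell does not touch the core, exploration from $o$ or from $o'$ thus finds the old core inside the new interface. A failure of (R1) then persists. A failure of (R2) persists unless the cell also touches the core or the witnessing stack.

By the properties at larger scales, the core and this stack lie within $Cn_w$ of a point of abscissa $y$. So at most $Cn_w^2\le Q$ flips lead out of $\mathcal B_y$, and (H2) holds.

Summing the reciprocals of these values of $Q$ gives $\zeta\le e^{-c\beta}$. ∎

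### 5.3. Motion of the damage front.

Suppose that both copies are regular throughout a slab. Their interfaces are then graphs $v=H(u)$ and $v=H'(u)$, with increments $\pm1$.

A *corner cell* borders two consecutive edges of an interface. Its local field is zero, so it flips exactly when $\xi<1/2$. This turns a local maximum of the graph into a local minimum, or conversely. Flipping any other cell that touches the interface creates a vertex of degree four or a backward step, and so ends regularity. Other flips leave the graph unchanged as long as regularity persists. We kill the process when regularity is lost.

Fix a target abscissa, and let $X$ be its distance to $\{u:H(u)\ne H'(u)\}$. At an isolated point of this set the two copies have the same corner cell, so they flip together and remain different. Hence a flip increases $X$ by at most one.

Suppose that $X\ge3$. Let $R$ be the nearest point of the set on one side of the target, say the left. Let $k$ count the consecutive steps immediately to the left of $R$ on which both graphs have one and the same increment. Then $k\le2w_0$, and $H\ne H'$ on $[R-k,R]$. The transitions that affect $(R,k)$ are the following.

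- Exactly one copy has a corner at $R+1$. At rate $1/2$, $R$ increases by one, and $k$ becomes $k+1$ or $1$.
- If $k\ge1$, exactly one copy has a corner at $R$. At rate $1/2$, $R$ decreases by one. Then $k$ becomes $k-1$ if $k\ge2$, and is arbitrary if $k=1$.
- If $k\ge1$, flips at $R-k$ lower $k$ by one, at total rate at least $1/2$. Flips at $R-k-1$ raise it by one, at total rate at most $1/2$. At these two abscissas the copies never share a corner cell, because $H(R-k)\ne H'(R-k)$.
- If $k=0$, flips at $R-1$, of total rate at most one, may change $k$. At $R$, either neither copy has a corner or both flip together, so **$R$ cannot decrease**.

Put $m_0=2w_0+1$, and define
$$\psi(0)=0,\qquad\psi(k)=\tfrac1{10}-\tfrac1{100}(1-k/m_0)^2\quad(1\le k\le m_0).$$
The drift of $-R+\psi(k)$ is at most
$$\begin{cases}\psi(k+1)-2\psi(k)+\psi(k-1)=-1/(50m_0^2),&k\ge2,\\ 3/200-9/200,&k=1,\\ -1/2+1/20+1/10,&k=0.\end{cases}$$

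For $X\ge3$, let $Y$ be the smaller of the two one-sided values of distance plus $\psi(k)$. For $X\le2$, put $Y=X$. Each one-sided value has jumps of size at most $1.1$, at total rate at most $3$. With $\vartheta=1/(200m_0^2)$, the generator $\mathcal K$ of the killed process therefore satisfies
$$\mathcal Ke^{\vartheta Y}\le-\vartheta^2e^{\vartheta Y}+C.$$

Put $K=\vartheta^{-2}$ and $t_0=4K/\vartheta$. The process
$$M_t=e^{\vartheta Y_t-\vartheta^2(t_0-t)}+C\int_t^{t_0}e^{-\vartheta^2(t_0-s)}ds,$$
stopped when $X$ reaches $5K$ and set to zero on killing, is a supermartingale.

Call it a *failure* if there is no killing, but $X$ reaches $5K$ or $X_{t_0}>K/2$. If $X_0\le3K/2$, then $M_0\le C\vartheta^{-2}$, while a failure forces $M\ge e^{\vartheta K/2}$. So

$$\mathbb P(\text{failure}\mid\text{past})\le\epsilon_1:=C\vartheta^{-2}e^{-1/(2\vartheta)}.\tag{12}$$

Supermartingales of disjoint slabs have no common jumps other than killing, so their product is a supermartingale. Hence any $j$ prescribed failures in disjoint space-time boxes all occur with probability at most $\epsilon_1^j$.

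### 5.4. Spreading in the filled phase.

The state $\sigma_0$ is regular at $L$ with probability at least $1-\zeta-o(1)$. In that case the standard perturbation preserves $\mu(\sigma_0)$.

The flipped cell has abscissa $u\in[L,L+2w_0]$. Its vertex of least abscissa is the first point of $\Gamma(\sigma_0')$ with abscissa $u-1$. So the perturbation is at most $m_0$-to-one, and on this event the law of $\sigma'_0$ is at most $m_0\mu$. By Lemma 3 and (9), both copies stay in $\mathcal G$ up to time $2L$ with probability $1-o(1)$.

Consider pairs $(i,j)$ with $i+j$ even, $|i|\le j$ and $jt_0\le L$. The *block* $(i,j)$ is the slab $|u-L-iK|\le8K$ during the times $[jt_0,(j+1)t_0]$.

- A block is *active* if, at its initial time, both copies are regular and $H\ne H'$ at some abscissa within $K/2$ of its center.
- It is *closed* if it contains a marked point of either copy, or if it is active and has a failure for one of the targets $L+(i\pm1)K$.

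An active block that is not closed makes both blocks $(i\pm1,j+1)$ active.

Draw a diamond $|i'-i|+|j'-j|\le1$ around each block, and call two blocks adjacent if their diamonds touch. With probability at least $1-e^{-c\beta}-o(1)$, the following holds.

> For every $m$, each connected set of at most $m$ blocks containing $(0,0)$ has fewer than $m/8$ closed blocks.

Indeed, suppose that $m/32$ of the blocks contain marked points of one copy. Then $cm$ marked points lie in a connected set of at most $CKt_0m$ points. Since $Kt_0\le\beta^C$ and $\zeta\le e^{-c\beta}$, Lemmas 6 and 7 exclude this for all $m$, except with probability $Cm_0\zeta$.

If instead $m/16$ blocks have failures, a fixed fraction of them occupy disjoint boxes. By (12), the total probability of this is at most $\sum_mC^m\epsilon_1^{\max(1,cm)}\le e^{-\beta}$.

Assume the displayed property. The block $(0,0)$ is not closed, and the initial flip makes it active. Fix a row $j$. Let $\mathcal C$ be the set of blocks in rows up to $j$ that can be reached from $(0,0)$ by diagonal upward steps out of non-closed blocks. All of them are active.

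Let the outer boundary of the union of their diamonds have $m$ edges. Half of these are upper edges of diamonds, and the owner of such an edge is closed or lies in row $j$. There are at least $m/4$ such owners.

The blocks along the boundary form a connected set of at most $m$ blocks containing $(0,0)$, so fewer than $m/8$ are closed. Row $j$ therefore contains more than $m/8$ non-closed blocks of $\mathcal C$. In particular $\mathcal C$ reaches row $j$, which forces $m\ge2(j+2)$.

At every time in $[jt_0,(j+1)t_0]$, each of these blocks has an abscissa where both copies are regular and $H\ne H'$. By (R2), some cell of that abscissa between the two interfaces is enclosed by a closed contour in neither copy. It lies on opposite sides of the two interfaces, so it is damaged.

An abscissa belongs to at most nine slabs of one row. Hence
$$N(t)\ge\frac{j+2}{36}\ge\frac{1+t}{36t_0}.$$
Since $t_0\le\beta^C$, this proves (b). ∎

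### 5.5. Overview of the two phases.

| | Simulations [1,2] | Proved here |
|---|---|---|
| Temperatures | $0.75$ to $0.95\,T_C$ | every fixed $\beta\ge\beta_0$ |
| DS threshold | $h_F$ within error bars | exactly $h_F$ |
| $h<h_F$ | healing observed | healing time tight as $L\to\infty$ |
| $h>h_F$ | spreading observed | $N(t)\ge\beta^{-C}(1+t)$ for $t\le L$, with probability at least $1-e^{-c\beta}-o(1)$ |
| Transition | exponents differ from DP | discontinuous |

**Table I.** Damage spreading in the corner geometry.

## 6. Conclusions.

At every sufficiently low temperature, the DS threshold of the Ising corner geometry equals the filling field (3). The coincidence has a simple cause. An interface bound to the walls leaves only isolated defects, which cannot sustain damage. As soon as the interface detaches, it is locally a rough diagonal staircase, and such a staircase always transmits damage.

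The bounds in (b) do not depend on $h$. The survival probability thus jumps at $h_F$ from zero to nearly one, whereas it vanishes continuously at a DP transition. Any growth law $D(t)\propto t^\eta$ in the filled phase must have $\eta\ge1$.

Several questions remain open. The proof does not reach the simulated temperatures, and it does not treat the strip geometry. It also excludes the point $h=h_F$, so it makes no claim about the exponents $0.89$ and $0.40$, which were fitted at the size-dependent critical field.
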